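# Additive functions and higher τ-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyama proved that three conditions on an artin algebra Γ are equivalent: Γ has global dimension at most 2 and satisfies the two-sided (2,2)-condition; proj Γ is a strict τ-category; proj Γ is a τ-category with a right additive function. The first equivalence is known in all dimensions. We prove that the second holds in every even dimension and fails in every odd dimension greater than one. We also replace the existence of τ-sequences by a weaker hypothesis, which strengthens Iyama's theorem already in dimension two. In every dimension we determine exactly which τ-sequences fail to be strict. For triangular algebras and positively graded algebras, this gives numerical criteria, valid in both parities, for strictness and for being a higher Auslander algebra.

## 1. Introduction

Throughout, $n\ge1$ and $d=n+1$. Modules over an artin algebra $\Gamma$ are finitely generated right modules, $J$ is the radical of $\Gamma$, and $(-)^*=\operatorname{Hom}(-,\Gamma)$. The *grade* of $M$ is the least $i$ with $\operatorname{Ext}^i(M,\Gamma)\ne0$. Let $I^\bullet(\Gamma)$ be the minimal injective resolution of $\Gamma$. The *$(d,d)$-condition* says that $\operatorname{pd}I^i(\Gamma)<d$ for all $i<d$.

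### 1.1 Previously known results

The main theorem of [I1, Theorem 2.1] states that the following are equivalent for an artin algebra $\Gamma$:

- $\operatorname{gl.dim}\Gamma\le2$, and $\Gamma$ and $\Gamma^{op}$ satisfy the $(2,2)$-condition;
- $\operatorname{proj}\Gamma$ is equivalent to a torsionfree class over an artin algebra;
- $\operatorname{proj}\Gamma$ is a strict τ-category;
- $\operatorname{proj}\Gamma$ is almost abelian;
- $\operatorname{proj}\Gamma$ is a τ-category with a right additive function.

Iyama asked for a generalization to higher global dimension [I1, §0.3], and in [I3, §§4.2, 4.7] he generalized the first three conditions. A finite-dimensional algebra $\Gamma$ has global dimension at most $d$ and satisfies the two-sided $(d,d)$-condition if and only if $\operatorname{proj}\Gamma$ is equivalent to an $n$-cluster tilting subcategory of ${}^\perp T$, for some cotilting module $T$ with $\operatorname{id}T\le n$. This is also equivalent to the existence of $n$-almost split sequences, in the sense of Theorem A(2) below.

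The last of the five conditions is of a different kind, because it deduces finiteness of the global dimension from a system of linear inequalities. Its proof uses the ladders of [I2], which are specific to three-term sequences. To my knowledge, no higher version was known.

There are two related results. Guo [G, Theorem 7.2] gives a sufficient condition for the Koszul complexes of certain quadratic algebras to be $n$-almost split. Klász, Kleinau, Marczinzik and Marquardt [KKMM] detect Auslander regularity of an acyclic quiver algebra from its Coxeter matrix, under an additional hypothesis on the injective resolutions of the projectives.

### 1.2 Definitions

Let $\mathcal C$ be a skeletally small Krull–Schmidt category. Its *vertices* are the isomorphism classes of indecomposable objects. We regard objects as elements of the free abelian group $\mathbb Z[\operatorname{ind}\mathcal C]$ on the vertices.

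Put $P_X=\mathcal C(-,X)$, a right $\mathcal C$-module, and $P^X=\mathcal C(X,-)$, a left $\mathcal C$-module. For a vertex $X$, their simple tops are $S_X$ and $S^X$. For a module $M$ of finite length, $\underline{\dim}\,M\in\mathbb Z[\operatorname{ind}\mathcal C]$ is its vector of composition multiplicities.

Call a vertex $X$ *projective* if $S_X$ has a resolution of length at most $n$ by finitely generated projectives. Call it *injective* if $S^X$ has one.

An **$n$-τ-sequence** is a complex $A_d\to\cdots\to A_0$ of nonzero radical morphisms, with $X=A_0$ and $Z=A_d$ indecomposable, such that

$$P_{A_d}\to\cdots\to P_{A_0}\to S_X\to0,\qquad P^{A_0}\to\cdots\to P^{A_d}\to S^Z\to0\tag{1}$$

are exact. It is **strict** if its first map is a monomorphism and its last map is an epimorphism. Both sequences in (1) begin minimal projective resolutions. So the complex is determined by either end, $X$ is not projective, and $Z$ is not injective. We write $Z=\tau X$.

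We call $\mathcal C$ a **(strict) $n$-τ-category** if every nonprojective vertex is the right end, and every noninjective vertex is the left end, of a (strict) $n$-τ-sequence. Then $\tau$ is a bijection from the nonprojective to the noninjective vertices. For $n=1$ these are Iyama's (strict) τ-categories; see [I1, §1.3].

In an $n$-τ-category, let $P_{\theta_iX}$ be the $i$-th term of the minimal projective resolution of $S_X$, for $0\le i\le d$. Define an endomorphism of $\mathbb Z[\operatorname{ind}\mathcal C]$ by

$$\phi(X)=\sum_{i=0}^{d}(-1)^i\theta_iX .$$

Define $\phi^-$ in the same way using $S^X$. There is an *arrow* $Y\to X$ if $Y$ is a summand of $\theta_1X$, that is, if $\operatorname{rad}(Y,X)\neq\operatorname{rad}^2(Y,X)$.

A *weight* is a function $\ell$ from the vertices to the positive integers, extended linearly. It is a **right additive function** if $\ell(\phi X)\ge0$ for all vertices $X$, with equality when $X$ is not projective.

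Now let $\Gamma$ be any artin algebra. For a weight $\ell$ on $\operatorname{proj}\Gamma$ and a module $M$ with minimal projective resolution $P_\bullet(M)$, put

$$\chi_\ell(M)=\sum_{i=0}^d(-1)^i\ell(P_i(M)).$$

Let $Q_\bullet$ be the minimal projective resolution of the *left* module $\Gamma/J$, and put

$$V_n(\Gamma)=\operatorname{Coker}(Q_n^*\to Q_d^*)=\operatorname{Tr}\Omega^n(\Gamma/J).$$

Our substitute for the existence of τ-sequences is the following condition.

> $(T_n)$ Every composition factor $S$ of $V_n(\Gamma)$ has $\operatorname{pd}S>n$ and, if $n\ge2$, satisfies $\operatorname{Ext}^i(S,\Gamma)=0$ for $1\le i\le n$.

If $\operatorname{proj}\Gamma$ is an $n$-τ-category, then $\Gamma$ and $\Gamma^{op}$ satisfy $(T_n)$; see §3. The converse fails, for example for the self-injective algebra $k[x,y]/(x^2,y^2)$.

Finally, we use $n$-kernels, $n$-cokernels and $n$-exact sequences as in [J]. Call $\mathcal C$ **$n$-almost abelian** if it has $n$-kernels and $n$-cokernels and satisfies the following axiom and its dual: every weak pushout of the leftmost map of an $n$-kernel is the leftmost map of an $n$-exact sequence. For $n=1$ this is Rump's notion of an almost abelian category [I1, §1.5].

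### 1.3 New results

**Theorem A.** *Let $\Gamma$ be an artin algebra. Consider the following conditions.*

1. *$\operatorname{gl.dim}\Gamma\le n+1$, and $\Gamma$ and $\Gamma^{op}$ satisfy the $(n+1,n+1)$-condition.*
2. *$\operatorname{proj}\Gamma$ is a strict $n$-τ-category.*
3. *$\operatorname{proj}\Gamma$ is $n$-almost abelian.*
4. *$\Gamma$ and $\Gamma^{op}$ satisfy $(T_n)$, and every indecomposable projective $\Gamma$-module has a composition factor of projective dimension at most $n$.*
5. *$\operatorname{proj}\Gamma$ is an $n$-τ-category with a right additive function.*
6. *$\Gamma$ and $\Gamma^{op}$ satisfy $(T_n)$, and there is a weight $\ell$ with $\chi_\ell(S)\le0$ for every simple $\Gamma$-module $S$ with $\operatorname{pd}S>n$.*

*For every $n$, conditions (1)–(4) are equivalent and imply (5) and (6). If $n$ is odd, all six are equivalent. For every even $n$ there is an algebra satisfying (5) and (6) but not (1).*

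The equivalence (1)⇔(2) is Iyama's, and (3) is a formal translation of (1). What is new is the sufficiency of (4), (5) and (6), and the dependence on parity. Together with [I3], this extends all five conditions of [I1, Theorem 2.1] to every odd $n$ for finite-dimensional algebras.

Condition (6) is new even for $n=1$. There it replaces the τ-category axioms by the requirement that, on both sides, $\operatorname{Tr}J$ has no composition factor of projective dimension at most one. Theorem 2.4 is a one-sided version.

The next result describes the failure of strictness in either parity. It allows infinitely many vertices and does not assume Hom-finiteness.

**Theorem B.** *Let $\mathcal C$ be an $n$-τ-category with $\bigcap_k\operatorname{rad}^k_{\mathcal C}=0$. For a vertex $X$ the following are equivalent.*

*(a) $X$ is not projective, and the first map of its $n$-τ-sequence is not a monomorphism.*

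*(b) $P_X$ has finite length, and $\mathcal C(P,X)=0$ for every projective vertex $P$.*

*In this case $P_X$ has a simple socle $S_B$, and*

$$\phi(\underline{\dim}\,P_X)=X+(-1)^{n+1}\tau B.\tag{2}$$

*In particular, if $n$ is odd and some weight satisfies $\ell(\phi Y)\le0$ for all nonprojective vertices $Y$, then $\mathcal C$ is strict.*

For $n=1$, criteria of this kind were obtained by ladders; see [I2] and [I1, §§1.4.2, 4.2].

For even $n$, a replacement for additive functions is available in the graded case. Let $\Gamma=\bigoplus_{i\ge0}\Gamma_i$ be a graded artin algebra, with the base ring acting in degree zero. Suppose that $\Gamma_0$ is *triangular*: there is no cycle of nonzero nonisomorphisms between indecomposable projective $\Gamma_0$-modules. This covers acyclic quiver algebras, with the trivial grading, and graded algebras with $\Gamma_0$ semisimple.

Let $\mathcal D$ be the category of finitely generated graded projective modules and maps of degree zero. If $\operatorname{proj}\Gamma$ is an $n$-τ-category, then so is $\mathcal D$.

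**Theorem C.** *Let $\Gamma$ be graded as above, and suppose that $\operatorname{proj}\Gamma$ is an $n$-τ-category, for any $n\ge1$. Take vertices, arrows, $\phi$ and $\phi^-$ in $\mathcal D$.*

*(i) $\operatorname{proj}\Gamma$ is strict if and only if the following holds.*

> *(H) For each vertex $X$ there is $h_X\in\mathbb Z[\operatorname{ind}\mathcal D]$ with $\phi(h_X)=X$, such that every vertex of $\operatorname{supp}h_X$ other than $X$ has an arrow to a vertex of $\operatorname{supp}h_X$.*

*The elements $h_X$ are then unique.*

*(ii) $\operatorname{gl.dim}\Gamma\le n+1\le\operatorname{dom.dim}\Gamma$ if and only if (H) holds and, for every projective vertex $P$, there is an injective vertex $I$ with $\phi^-(h_I)=P$.*

These conditions involve only the objects in the sequences, not the maps. Part (ii) is a higher analogue of Brenner's hammock criterion for Auslander–Reiten quivers [B].

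One case is not settled here. For even $n$ and algebras with no such grading, Theorem A(4) and Theorem B still characterize strictness. I do not know whether the objects $\theta_iX$ alone determine it in that case.

## 2. A one-sided theorem

Let $\Gamma$ be an artin algebra and $V=V_n(\Gamma)$. Let $\mathcal N$ be the category of modules all of whose composition factors occur in $V$. We use the standard fact that a nonzero module of finite projective dimension $m$ has $\operatorname{Ext}^m(-,\Gamma)\ne0$.

**Lemma 2.1.** *For every module $M$ there is a surjection $\operatorname{Hom}(V,M)\to\operatorname{Tor}_d(M,\Gamma/J)$. It is bijective if $M$ is simple or if $\operatorname{gl.dim}\Gamma\le d$. Moreover:*

*(a) If $\operatorname{Hom}(V,M)=0$, then $\operatorname{pd}M\le n$.*

*(b) A simple module $S$ is a quotient of $V$ if and only if $\operatorname{pd}S>n$.*

*(c) $\operatorname{Hom}(V,\Gamma)=0$ if and only if $\operatorname{gl.dim}\Gamma\le d$.*

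*Proof.* Since $\operatorname{Hom}(Q_i^*,M)\cong M\otimes_\Gamma Q_i$, we have
$$\operatorname{Hom}(V,M)=\operatorname{Ker}(M\otimes Q_d\to M\otimes Q_n).$$
Its quotient by the image of $M\otimes Q_{d+1}$ is $\operatorname{Tor}_d(M,\Gamma/J)$. That image vanishes if $M$ is simple, by minimality, and also if $Q_{d+1}=0$. Statements (a) and (b) follow because $\operatorname{Tor}_d(M,\Gamma/J)$ is the top of $P_d(M)$. For (c), take $M=\Gamma$ in the displayed formula. ∎

The next lemma is the classical Morse inequality for truncated Euler characteristics.

**Lemma 2.2.** *If $n$ is odd and $0\to L\to M\to N\to0$ is exact, then $\chi_\ell(M)\le\chi_\ell(L)+\chi_\ell(N)$.*

*Proof.* Define $\ell$ on semisimple modules by $\ell(\operatorname{top}P)=\ell(P)$. Truncate the long exact sequence of $\operatorname{Tor}_\bullet(-,\Gamma/J)$, whose terms are semisimple, to
$$0\to K\to\operatorname{Tor}_d(L,\Gamma/J)\to\operatorname{Tor}_d(M,\Gamma/J)\to\cdots\to\operatorname{Tor}_0(N,\Gamma/J)\to0.$$
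Taking the alternating sum gives $\chi_\ell(L)-\chi_\ell(M)+\chi_\ell(N)=(-1)^d\ell(K)\ge0$. ∎

The following observation takes the place of ladders.

**Proposition 2.3.** *Suppose that $\operatorname{Ext}^i(S,\Gamma)=0$ for $1\le i\le n-1$ and all composition factors $S$ of $V$. Then the largest submodule $U$ of $\Gamma$ lying in $\mathcal N$ is projective.*

The hypothesis is empty for $n=1$.

*Proof.* The category $\mathcal N$ is closed under quotients and extensions, so $\operatorname{Hom}(V,\Gamma/U)=0$. By Lemma 2.1(a), $\operatorname{pd}\Gamma/U\le n$. Hence $\operatorname{pd}U\le n-1$. Induction on length gives $\operatorname{Ext}^i(U,\Gamma)=0$ for $1\le i\le n-1$. So $U$ is projective. ∎

**Theorem 2.4.** *The following are equivalent.*

*(a) $\operatorname{gl.dim}\Gamma\le d$, and $\Gamma$ satisfies the $(d,d)$-condition.*

*(b) Every composition factor of $V$ has grade at least $d$.*

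*(c) $\Gamma$ satisfies $(T_n)$, and every indecomposable projective has a composition factor of projective dimension at most $n$.*

*They imply the following condition, and are equivalent to it if $n$ is odd.*

*(d) $\Gamma$ satisfies $(T_n)$, and there is a weight $\ell$ with $\chi_\ell(S)\le0$ for all simple $S$ with $\operatorname{pd}S>n$.*

*Proof.* (a)⇔(b). Condition (b) gives $\operatorname{Hom}(V,\Gamma)=0$. By Lemma 2.1(c), we may therefore assume $\operatorname{gl.dim}\Gamma\le d$ in both directions.

Let $I(S)$ be the injective hull of a simple module $S$. By Lemma 2.1, $\operatorname{pd}I(S)<d$ if and only if $\operatorname{Hom}(V,I(S))=0$, that is, if and only if $S$ is not a composition factor of $V$. Also, $I(S)$ is a summand of $I^i(\Gamma)$ if and only if $\operatorname{Ext}^i(S,\Gamma)\neq0$. The equivalence follows.

(a),(b)⇒(c). A composition factor of $V$ has finite projective dimension and grade at least $d$, so its projective dimension is $d$. This gives $(T_n)$. Since $\operatorname{gl.dim}\Gamma\le d$, any simple submodule of a projective has projective dimension at most $n$.

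(c)⇒(b). The module $U$ of Proposition 2.3 is projective, and all its composition factors have projective dimension greater than $n$. So $U=0$, which means that $\operatorname{Hom}(\mathcal N,\Gamma)=0$. For $n\ge2$, this and $(T_n)$ give (b).

Let $n=1$, and let $S$ be a composition factor of $V$. By $(T_1)$ and Lemma 2.1(b), there is an exact sequence $0\to V'\to V\to S\to0$. The group $\operatorname{Ext}^1(V,\Gamma)=\operatorname{Ext}^1(\operatorname{Tr}J,\Gamma)$ is the kernel of the evaluation map $J\to J^{**}$ [AB]. This kernel vanishes because $J\subseteq\Gamma$. Since also $\operatorname{Hom}(V',\Gamma)=0$, we get $\operatorname{Ext}^1(S,\Gamma)=0$.

(a),(c)⇒(d). Let $\ell(P)$ be the number of composition factors of $P$ of projective dimension at most $n$, counted with multiplicity. By (c), this is a weight. The count is additive on exact sequences and $\operatorname{gl.dim}\Gamma\le d$, so for simple $S$ we have

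$$\chi_\ell(S)=1\ \text{ if }\operatorname{pd}S\le n,\qquad\chi_\ell(S)=0\ \text{ otherwise}.\tag{3}$$

(d)⇒(c) for $n$ odd. Let $P$ be an indecomposable projective. Lemma 2.2 gives
$$0<\ell(P)=\chi_\ell(P)\le\sum_S[P:S]\,\chi_\ell(S).$$
So some composition factor $S$ of $P$ has $\chi_\ell(S)>0$, and hence $\operatorname{pd}S\le n$. ∎

## 3. Proof of Theorem A

For $\mathcal C=\operatorname{proj}\Gamma$ we identify $P_X$ with $X$ and $P^X$ with $X^*$.

Suppose first that $\mathcal C$ is an $n$-τ-category. We compute $V_n(\Gamma)$ from the simple left modules $S^Z$. An injective vertex $Z$ contributes zero, and $Z=\tau X$ contributes $S_X$. For nonprojective $X$, the two exact sequences defining its $n$-τ-sequence give $\operatorname{pd}S_X>n$ and $\operatorname{Ext}^i(S_X,\Gamma)=0$ for $1\le i\le n$. So $\Gamma$ satisfies $(T_n)$, and by symmetry so does $\Gamma^{op}$. Since $\chi_\ell(S_X)=\ell(\phi X)$, this proves **(5)⇒(6)**.

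**(2)⇒(1).** Strictness gives in addition $\operatorname{Hom}(S_X,\Gamma)=0$ for nonprojective $X$. So Theorem 2.4(b) holds for $\Gamma$, and by symmetry for $\Gamma^{op}$.

**(1)⇒(2).** Let $\mathcal N'$ be the analogue of $\mathcal N$ for $\Gamma^{op}$. By Theorem 2.4, $\operatorname{Ext}^i(-,\Gamma)$ vanishes on $\mathcal N$ and on $\mathcal N'$ for $i\ne d$. So $E=\operatorname{Ext}^d(-,\Gamma)$ is exact on both.

We have $E(\Gamma/J)=V_n(\Gamma^{op})$, so $E$ maps $\mathcal N$ to $\mathcal N'$. Symmetrically, it maps $\mathcal N'$ to $\mathcal N$. Dualizing a projective resolution of length $d$ twice shows that $E$ is a duality between these categories.

Let $S$ be simple with $\operatorname{pd}S=d$. Then $S\in\mathcal N$ by Lemma 2.1(b), so $ES$ is simple. The dual of the minimal resolution of $S$ is a resolution of $ES$ with radical differentials, and is therefore minimal. Thus the minimal resolution of $S$ is a strict $n$-τ-sequence. The same argument applies to $\Gamma^{op}$.

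**(1)⇔(4).** Theorem 2.4 gives (1)⇒(4). Conversely, (4) gives Theorem 2.4(a) for $\Gamma$. Then $\operatorname{gl.dim}\Gamma^{op}\le d$, so simple submodules of projective $\Gamma^{op}$-modules have projective dimension at most $n$. Hence $\Gamma^{op}$ satisfies Theorem 2.4(c), and (1) follows.

**(1)⇒(5).** We have shown that $\mathcal C$ is an $n$-τ-category. The weight in equation (3) is a right additive function.

**(6)⇒(4) for $n$ odd.** This is the implication (d)⇒(c) of Theorem 2.4.

**(1)⇔(3).** This is a functorial translation in the style of [Gu]. The existence of $n$-kernels and $n$-cokernels means $\operatorname{gl.dim}\Gamma\le d$, so assume this.

If $f:A\to B$ is the leftmost map of an $n$-kernel of $g$, then $\operatorname{Coker}f^*=\operatorname{Ext}^d(\operatorname{Coker}g,\Gamma)$. If $f'$ is a weak pushout of $f$ along $A\to A'$, then $\operatorname{Coker}f'^*$ is isomorphic to the image of $A'^*\to\operatorname{Coker}f^*$. Every submodule of $\operatorname{Coker}f^*$ is such an image.

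Extend $f'^*$ to a projective resolution of length at most $d$ and dualize. This shows that $f'$ is the leftmost map of an $n$-exact sequence if and only if $\operatorname{Coker}f'^*$ has grade at least $d$.

The pushout axiom therefore says that, for every $M$, all submodules of $\operatorname{Ext}^d(M,\Gamma)$ have grade at least $d$. By [I1, §1.1], this is equivalent to the $(d,d)$-condition for $\Gamma^{op}$. The dual axiom corresponds to the condition for $\Gamma$.

**The counterexample for even $n$.** Let $k$ be a field. Let $\mathcal C=\operatorname{proj}\Gamma$ be the additive $k$-category generated by
$$X_1\to X_2\to\cdots\to X_{n+3},$$
with all composites of two arrows equal to zero. The minimal resolution of $S_{X_j}$ is given by $X_1\to\cdots\to X_j$, and that of $S^{X_j}$ by $X_j\to\cdots\to X_{n+3}$.

The nonprojective vertices are $X_{n+2}$ and $X_{n+3}$. The noninjective vertices are $X_1$ and $X_2$. The complexes
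$$X_1\to\cdots\to X_{n+2},\qquad X_2\to\cdots\to X_{n+3}$$
are $n$-τ-sequences, so $\mathcal C$ is an $n$-τ-category.

Take $\ell=1$ on every vertex. Then $\ell(\phi X_j)\in\{0,1\}$ for all $j$. It is $0$ at the nonprojective vertices, because $n+2$ is even. So (5) and (6) hold. But $\operatorname{gl.dim}\Gamma=n+2$, so (1) fails. ∎

**Remark.** Some hypothesis such as $(T_n)$ is needed in (6). Take $n=1$ and the square quiver $Z\to A\to X$, $Z\to B\to X$. Impose either commutativity or the single relation that $Z\to A\to X$ is zero. The simple modules have resolutions with the same terms in both cases. The first algebra satisfies (2). The second does not, since $\operatorname{Ext}^2(S_X,\Gamma)$ has length three.

## 4. Proof of Theorem B

In this section, $\mathcal N$ denotes the category of right $\mathcal C$-modules of finite length whose composition factors lie at nonprojective vertices. Similarly, $\mathcal N'$ denotes the category of left modules of finite length whose composition factors lie at noninjective vertices. Condition (b) says that $P_X\in\mathcal N$.

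By the sequences (1) and induction on length,

$$\operatorname{Ext}^i(N,Q)=0\qquad(1\le i\le n)\tag{4}$$

whenever $N$ lies in $\mathcal N$ or $\mathcal N'$ and $Q$ is a finitely generated projective module on the same side.

Let $A_\bullet$ be the $n$-τ-sequence ending at a nonprojective vertex $X$. By Yoneda's lemma, the kernel of $\mathcal C(W,A_d)\to\mathcal C(W,A_n)$ is $\operatorname{Hom}(S^{\tau X},P^W)$. So condition (a) says that $X$ is nonprojective and $S^{\tau X}$ embeds in a finitely generated projective module.

We will use the next two lemmas and their duals.

**Lemma 4.1.** *Let $Q$ be a finitely generated projective left module, and let $S\in\mathcal N'$ be a simple submodule of $Q$. Then $Q$ has a projective submodule $U\in\mathcal N'$ with socle $S$.*

*Proof.* Choose $k$ with $S\cap\operatorname{rad}^kQ=0$. All simple modules are finitely presented, so $Q/\operatorname{rad}^kQ$ has finite length. Any submodule of $Q$ of finite length with socle $S$ embeds in this quotient. We may therefore choose $U\subseteq Q$ of maximal length subject to $U\in\mathcal N'$ and $\operatorname{soc}U=S$.

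We claim that $\operatorname{Ext}^1(S',U)=0$ for every simple $S'\in\mathcal N'$. Suppose that $0\to U\to\widetilde U\to S'\to0$ does not split. Then $\operatorname{soc}\widetilde U=S$. By (4), the inclusion $U\to Q$ extends to $\widetilde U$. The extension is injective because it is injective on the socle. This contradicts the choice of $U$.

Next we show that $\operatorname{Tor}_n(S_Y,U)=0$ for every vertex $Y$. If $Y$ is projective, then
$$\operatorname{Tor}_n(S_Y,U)\cong\operatorname{Tor}_{n+1}(S_Y,Q/U)=0.$$
Otherwise, let $A_\bullet$ be the $n$-τ-sequence ending at $Y$. By (1), the middle homology of
$$U(A_{n+1})\to U(A_n)\to U(A_{n-1})$$
computes both $\operatorname{Tor}_n(S_Y,U)$ and $\operatorname{Ext}^1(S^{\tau Y},U)$. It vanishes by the claim.

By the horseshoe lemma, $U$ has a projective resolution that is finitely generated in degrees at most $d$. We may take it minimal in those degrees. The vanishing of Tor shows that its $n$-th term is zero, so $m=\operatorname{pd}U\le n-1$. If $m\ge1$, the last term $G$ of this resolution has $\operatorname{Ext}^m(U,G)\ne0$, contrary to (4). So $U$ is projective. ∎

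**Lemma 4.2.** *Let $W$ be an object with $P_W\in\mathcal N$. There is an object $W'$ such that $P^{W'}\in\mathcal N'$, the modules $P_W$ and $P^{W'}$ have the same length, and*
$$\phi(\underline{\dim}\,P_W)=W+(-1)^dW'.$$
*If $S_Y$ is a quotient of $P_W$, then $S^{\tau Y}$ is a submodule of $P^{W'}$. If $S_Y$ is a submodule of $P_W$, then $S^{\tau Y}$ is a quotient of $P^{W'}$.*

*Proof.* Choose a composition series of $P_W$, and apply the horseshoe lemma to the $n$-τ-sequences of its factors. We obtain a complex $F=(F_d\to\cdots\to F_0)$ of finitely generated projectives with $H_0(F)=P_W$ and $H_i(F)=0$ for $1\le i\le n$. It has a degreewise split filtration whose factors are those $n$-τ-sequences.

Apply the duality $P_A\mapsto P_A^*=P^A$. The dual of the factor at $Y$ is exact in degrees $1,\dots,n$ and has cohomology $S^{\tau Y}$ in degree $d$. The long exact cohomology sequences show that $H^d(F^*)$ has a composition series with factors $S^{\tau Y}$, in the reverse order.

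Since $H_0(F)$ is projective, the differentials of $F$ split successively. Thus $F$ is the direct sum of a contractible complex, the module $P_W$ in degree $0$, and some $P_{W'}$ in degree $d$. Hence $H^d(F^*)=P^{W'}$.

The alternating sum of the terms of $F$ gives the stated formula. That formula shows that $W'$ does not depend on the composition series. The last two assertions follow by choosing a series with the given simple quotient or submodule. ∎

**(b)⇒(a).** The top $S_X$ of $P_X$ lies in $\mathcal N$, so $X$ is not projective. By Lemma 4.2, $S^{\tau X}$ embeds in a finitely generated projective.

**(a)⇒(b).** Lemma 4.1 gives a projective module $U=P^Z\in\mathcal N'$ with socle $S^{\tau X}$. The object $Z$ is indecomposable because this socle is simple.

The dual of Lemma 4.2 gives a projective module in $\mathcal N$ that has the same length as $U$ and has $S_X$ as a quotient. It has $P_X$ as a direct summand. Hence $P_X\in\mathcal N$ and $\operatorname{length}P_X\le\operatorname{length}U$.

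**The socle and formula (2).** Apply Lemma 4.2 with $W=X$. By (4), the inclusion $S^{\tau X}\to P^{W'}$ extends to a map $U\to P^{W'}$. This map is injective because it is injective on the socle. Since
$$\operatorname{length}P^{W'}=\operatorname{length}P_X\le\operatorname{length}U,$$
it is an isomorphism. So $W'=Z$.

Let $S_B$ be a simple submodule of $P_X$. By Lemma 4.2, $S^{\tau B}$ is a quotient of $P^Z$, so $Z=\tau B$. This proves (2).

The dual of Lemma 4.1 gives a projective submodule $U_1\subseteq P_X$ with socle $S_B$. By (4), $\operatorname{Ext}^1(P_X/U_1,U_1)=0$. So $U_1$ is a nonzero summand of $P_X$, and hence $U_1=P_X$. Thus $\operatorname{soc}P_X=S_B$.

**The last assertion.** Let $n$ be odd, and suppose that $X$ satisfies (a). The vector $\underline{\dim}\,P_X$ is nonnegative and supported on nonprojective vertices. Therefore
$$0\ge\ell\bigl(\phi(\underline{\dim}\,P_X)\bigr)=\ell(X)+\ell(\tau B)>0,$$
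a contradiction. So the first map of every $n$-τ-sequence is a monomorphism.

Since $d$ is even, reversing an $n$-τ-sequence does not change its alternating sum. The same argument therefore applies to $\mathcal C^{op}$, and shows that every last map is an epimorphism. ∎

## 5. Proof of Theorem C

The right $\mathcal D$-modules of finite length are the finitely generated graded $\Gamma$-modules, and similarly on the left. Every simple $\Gamma$-module can be graded. Forgetting the grading preserves minimal projective resolutions and injective hulls, and commutes with $(-)^*$.

Hence $\mathcal D$ is an $n$-τ-category, and it is strict exactly when $\operatorname{proj}\Gamma$ is. All $P_X$ and $P^X$ have finite length, so Theorem B applies to $\mathcal D$.

Write $Y<X$ if there is a nonempty chain of nonzero nonisomorphisms between indecomposables leading from $Y$ to $X$. This defines a partial order. Indeed, the grading is nonnegative, so all objects on a cycle would be generated in the same degree, contradicting the triangularity of $\Gamma_0$.

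By minimality, every summand of $\theta_iX$ with $i\ge1$ is less than $X$. So if $Y$ is maximal in the support of $h$, then $Y$ has the same coefficient in $h$ and in $\phi(h)$. It follows that $\phi$ is injective, and that

$$\phi(h)=X\quad\Longrightarrow\quad h(X)=1\ \text{ and }\ \operatorname{supp}h\subseteq\{Y:Y\le X\}.\tag{5}$$

In particular, the elements $h_X$ are unique. Dually, $\phi^-$ is injective.

### Proof of (i)

Suppose that $\mathcal D$ is strict. Then $\phi(Y)$ is the Euler characteristic of a full projective resolution of $S_Y$. Euler characteristics are additive, so $\phi(\underline{\dim}\,P_X)=X$. Put $h_X=\underline{\dim}\,P_X$.

If $Y\ne X$ lies in its support, there is a nonzero radical map $Y\to X$. This map factors through the minimal left almost split map starting at $Y$. So there is an arrow $Y\to Y'$ with $\mathcal D(Y',X)\ne0$. This proves (H).

Conversely, suppose that (H) holds and that $\mathcal D$ is not strict. If the first map of every $n$-τ-sequence were a monomorphism, we would have $\operatorname{gl.dim}\Gamma\le d$. Then Theorem A(4) would hold, giving strictness. So some vertex $X$ satisfies the conditions of Theorem B.

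Put $v=\underline{\dim}\,P_X$, $S_B=\operatorname{soc}P_X$ and $Z=\tau B$. The image of any nonzero map $P_Y\to P_X$ contains $S_B$, so

$$\operatorname{supp}v\subseteq\{Y:Y\ge B\}.\tag{6}$$

Formula (2) and the injectivity of $\phi$ give
$$h_X=v-(-1)^dh_Z.$$
We have $Z<B\le X$. By (5) and (6), $Z$ lies in $\operatorname{supp}h_X\setminus\{X\}$.

Let $Z\to Y$ be any arrow. Then $Y$ is a summand of $\theta_nB$, since $Z\to\theta_nB$ is minimal left almost split. Hence $Z<Y<B$. By (5) and (6), $Y$ lies neither in $\operatorname{supp}h_Z$ nor in $\operatorname{supp}v$. So $Y\notin\operatorname{supp}h_X$, which contradicts (H).

### Proof of (ii)

Both sides of the equivalence imply strictness. For (H), this is part (i). For $\operatorname{gl.dim}\Gamma\le d\le\operatorname{dom.dim}\Gamma$, it follows from Theorem A and the left-right symmetry of dominant dimension [I1, §1.1]. So assume that $\mathcal D$ is strict.

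For a nonprojective vertex $Y$ and any vertex $W$, strictness gives

$$\operatorname{Ext}^i(S_Y,P_W)=0\ \ (i\ne d),\qquad\operatorname{Ext}^d(S_Y,P_W)=S^{\tau Y}(W).\tag{7}$$

On the other hand, a simple $\Gamma$-module of projective dimension $m\le n$ has $\operatorname{Ext}^m(-,\Gamma)\ne0$. So the simple modules in the socle of $I^0(\Gamma)\oplus\cdots\oplus I^n(\Gamma)$ are exactly those of projective dimension at most $n$. Consequently, $\operatorname{dom.dim}\Gamma\ge d$ if and only if the injective hull $E_P$ of $S_P$ is projective for every projective vertex $P$.

The module $E_P$ is the Matlis dual of $P^P$, so $\underline{\dim}\,E_P=\underline{\dim}\,P^P$. As in (i), $\phi^-(\underline{\dim}\,P^P)=P$. Since $\phi^-$ is injective,
$$\phi^-(h_I)=P\iff\underline{\dim}\,P_I=\underline{\dim}\,E_P.$$

Suppose that $E_P$ is projective, say $E_P\cong P_I$. Then $\operatorname{Ext}^d(-,P_I)=0$, so (7) shows that $I$ is an injective vertex. This proves the "only if" direction.

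For the converse, choose for each projective vertex $P$ an injective vertex $\nu P$ with $\underline{\dim}\,P_{\nu P}=\underline{\dim}\,P^P$. Then, for all vertices $Y$,

$$\mathcal D(Y,\nu P)\ne0\iff\mathcal D(P,Y)\neq0.\tag{8}$$

Moreover, $P_{\nu P}$ has the composition factor $S_P$ exactly once, and its other composition factors lie at vertices greater than $P$.

Fix $P$ and put $M=P_{\nu P}$. We claim that $\operatorname{Ext}^i(S_Q,M)=0$ for all $i\ge0$ and all vertices $Q>P$.

The module $M$ has a finite injective resolution by modules of finite length, so only finitely many $Q$ can violate the claim. Suppose there is one, and choose it maximal. Since $\nu P$ is injective, (7) shows that $Q$ is projective. So $\nu Q$ is defined.

By the maximality of $Q$, the functor $\operatorname{Ext}^\bullet(-,M)$ vanishes on all composition factors of $P_{\nu Q}$ except for the single factor $S_Q$. Hence
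$$\operatorname{Ext}^\bullet(P_{\nu Q},M)\cong\operatorname{Ext}^\bullet(S_Q,M)\ne0.$$
As $P_{\nu Q}$ is projective, this means that $\mathcal D(\nu Q,\nu P)\ne0$. Applying (8) for $P$ gives $\mathcal D(P,\nu Q)\ne0$. Applying (8) for $Q$ then gives $\mathcal D(Q,P)\ne0$. This contradicts $Q>P$ and proves the claim.

The case $i=0$ of the claim shows that $\operatorname{soc}M=S_P$. So $M$ embeds in $E_P$, which has the same length. Hence $E_P\cong M$ is projective, as required. ∎

**Remark.** For $n=1$, a single weight suffices to detect Auslander algebras [I1, Theorem 3.3]: it must be additive on both sides, with $\ell(\phi^-I)>0$ at every injective vertex $I$. This criterion fails for every $n\ge2$. Take $X_1\to X_2\to X_3$ with zero composite. All vertices are then projective and injective, and $\ell=(2,3,2)$ satisfies $\ell(\phi X_j)>0$ and $\ell(\phi^-X_j)>0$ for all $j$. But the dominant dimension is $2<n+1$. This is why Theorem C(ii) matches projective and injective vertices individually.
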